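# Cumulants of nonlinear Hawkes processes: a convergent pedigree expansion and sharp memory thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jovanović, Hertz and Rotter expressed the cumulant densities of a linear, purely excitatory Hawkes process as sums over family trees. They left inhibition and nonlinear rates open. We prove an explicit convergent formula, at every order, for multivariate Hawkes processes with Lipschitz rate functions and signed kernels. Trees are replaced by pedigrees, in which an event may have several parents. The formula covers the whole Brémaud–Massoulié regime. For kernels with an exponential moment it also covers arbitrarily strong inhibition, and gives the optimal-order bound $C^n n!$ on the total variation of the $n$th cumulant. We also show that, unlike in the linear case, long memory can make integrated cumulants infinite. The critical moment of the kernel for the $n$th cumulant is $n/2-1$.

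## 1. Previous work

Jovanović, Hertz and Rotter [7] derived their tree formula from the Poisson cluster representation of the linear process. Privault [9] and Privault and Thieullen [10] replaced the enumeration of trees by recursions. These results need a linear rate. With negative weights, as used in [10], they ignore the truncation of the rate at zero.

Hillairet and Réveillac [5] expanded counting processes on a finite horizon in iterated differences at the empty configuration, and obtained explicit correlations for linear Hawkes processes.

For nonlinear rates, Ocker, Josić, Shea-Brown and Buice [8] gave a loop expansion based on the Taylor series of the rate function. That expansion is formal. Wang and Zhu [12] recently proved a formula for the asymptotic variance, for one component with a nonnegative kernel and a nondecreasing, sublinear, contracting rate. It is an expectation, under the stationary law, involving the solution of a Poisson equation.

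I know of no earlier convergent formula for the stationary cumulants of a general nonlinear Hawkes process in terms of the model data alone. I also know of no counterpart, for these processes, of the bound (5) or of Theorem 2.

## 2. Results

### The model

An event is a point $x=(t_x,i_x)$ of $\mathbb X=\mathbb R\times\{1,\dots,d\}$, and $dx$ is Lebesgue measure times counting measure. Put $\mathbb X_I=I\times\{1,\dots,d\}$. A kernel is a matrix $(h_{ij})$ of integrable real functions vanishing on $(-\infty,0]$. We write $h(x,y)=h_{i_xi_y}(t_x-t_y)$.

Let $\phi_i:\mathbb R\to[0,\infty)$ be $\alpha_i$-Lipschitz, with $\alpha_i>0$. The Hawkes process $N$ has conditional intensity $\lambda(x|N)$, where
$$\lambda(x|\omega)=\phi_{i_x}\Big(\sum_{y\in\omega}h(x,y)\Big).$$
Put $\ell_{ij}=\alpha_i|h_{ij}|$, and let spr denote spectral radius. We use three conditions.

* **(BM)** $\operatorname{spr}\int\ell<1$. This is the stability condition of Brémaud and Massoulié [2].
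* **(D)** There are $\mu>0$ and a kernel $0\le g\le\ell$ with $\operatorname{spr}\int g<1$ such that $\lambda(x|\omega)\le\mu+\sum_{y\in\omega}g(x,y)$ for all finite $\omega$.
* **(E)** $\int e^{\varepsilon t}|h_{ij}(t)|\,dt<\infty$ for some $\varepsilon>0$ and all $i,j$.

Condition (BM) implies (D), with $g=\ell$. Condition (D) also holds whenever the $\phi_i$ are bounded. It holds too if the $\phi_i$ are nondecreasing and $\operatorname{spr}(\alpha_i\int h_{ij}^+)<1$, however strong the inhibition. Under (BM), or under (D) and (E), there is a unique stationary law with finite mean rate (Lemma 3).

Let $\rho_n$ be the factorial moment densities of the stationary process. Its factorial cumulant densities $k_n$ are defined by
$$\rho_n(S)=\sum_{\mathcal P}\prod_{A\in\mathcal P}k_{|A|}(A),$$
where $\mathcal P$ runs over the partitions of $S=\{x_1,\dots,x_n\}$. They determine the ordinary cumulants, including the diagonal terms of [7], through the standard identity
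$$\operatorname{cum}(N(f_1),\dots,N(f_n))=\sum_{\mathcal P}\int k_{|\mathcal P|}\big((x_A)_{A\in\mathcal P}\big)\prod_{A\in\mathcal P}\Big(\prod_{r\in A}f_r(x_A)\Big)dx_A, \tag{1}$$
summed over partitions of $\{1,\dots,n\}$.

We write $N^M,\rho_n^M,k_n^M$ for the process started with no past at time $-M$. For a translation-invariant function $k$ on $\mathbb X^n$, put
$$\|k\|_*=\int_{0<t_{x_1}\le1}|k|\,dx_1\cdots dx_n .$$

### Pedigrees

For a finite set $P$ of events, define the finite difference
$$\Delta(x|P)=\sum_{A\subset P}(-1)^{|P\setminus A|}\,\phi_{i_x}\Big(\sum_{y\in A}h(x,y)\Big).$$

Let $S$ and $B$ be disjoint finite sets of events. A *pedigree* on $(S,B)$ assigns to each $v\in S\cup B$ a set $P_v\subset S\cup B$ of strictly earlier events, its parents. We require every element of $B$ to be a parent of some event. The pedigree is *connected* if its parent–child graph is connected.

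For $m\ge n$ and $S=\{x_1,\dots,x_n\}\subset\mathbb X_{(-M,\infty)}$, define
$$c^M_{n,m}(S)=\frac1{(m-n)!}\int_{\mathbb X_{(-M,\infty)}^{m-n}}\ \sum_{\substack{\text{connected pedigrees}\\ \text{on }(S,\{y_1,\dots,y_{m-n}\})}}\ \prod_v\Delta(v|P_v)\ dy. \tag{2}$$
Write $c_{n,m}$ for the case $M=\infty$.

The plain series $\sum_m c_{n,m}$ can diverge, so we regroup it with universal weights. For $L>0$ put
$$\sigma_L(w)=-\frac1L\log\big(1-(1-e^{-L})w\big),\qquad \sigma_L(w)^m=\sum_{j\ge m}s_L(j,m)\,w^j .$$
In terms of unsigned Stirling numbers of the first kind,
$$s_L(j,m)=\frac{m!}{j!}\left[{j\atop m}\right]\frac{(1-e^{-L})^j}{L^m}.$$
These weights are nonnegative, and $\sum_j s_L(j,m)=1$. Put $R_L=(1-e^{-L-1})/(1-e^{-L})>1$.

**Theorem 1 (pedigree formula).** *Assume (D). There is $L_0$ such that the following hold for all $L\ge L_0$ and all $n\ge1$.*

*(a) For every finite $M$, in $L^1_{\rm loc}$,*
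$$k_n^M=\sum_{j\ge n}\sum_{m=n}^j s_L(j,m)\,c^M_{n,m}.$$
*Under (BM), with no further condition on the kernel, $k_n=\lim_{M\to\infty}k_n^M$ in $L^1_{\rm loc}$.*

*(b) Under (E), no cutoff is needed:*
$$\boxed{\;k_n=\sum_{j\ge n}\ \sum_{m=n}^j s_L(j,m)\,c_{n,m}.\;} \tag{3}$$
*The series converges geometrically. With $C$ independent of $n$, $j$ and $L$,*
$$\Big\|\sum_{m=n}^j s_L(j,m)\,c_{n,m}\Big\|_*\le C^n\,n!\,R_L^{-j}. \tag{4}$$
*In particular $N$ is Brillinger mixing, and for some $C'$,*
$$\|k_n\|_*\le C'^{\,n}\,n!\qquad(n\ge1). \tag{5}$$

Let $N^i_T$ count the events of type $i$ in $(0,T]$. The *integrated cumulants* are the limits
$$\lim_{T\to\infty}T^{-1}\operatorname{cum}(N_T^{i_1},\dots,N_T^{i_n}).$$
Under (D) and (E), they are obtained from (1) by integrating (3) term by term. For stable linear processes they are finite for every integrable kernel. The next theorem shows what replaces this fact.

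**Theorem 2 (memory thresholds).**

*(a) Assume (BM) and let $n\ge2$. If $\int t^q|h_{ij}(t)|\,dt<\infty$ for all $i,j$ and some $q>n/2-1$, then all integrated cumulants of order $n$ exist and are finite.*

*(b) For every $n\ge3$ there is a process satisfying (BM), with bounded rates and $\int t^q|h_{ij}|<\infty$ for all $0\le q<n/2-1$, for which $T^{-1}\operatorname{cum}(N_T^{i_1},\dots,N_T^{i_n})$ is unbounded as $T\to\infty$ for some choice of types.*

*(c) Let $\chi$ be positive and nonincreasing on $[0,\infty)$, with $\log\chi(t)=o(t)$. There is a process satisfying (BM), with bounded rates and $|h_{ij}|\le\chi$, for which (5) fails.*

Thus the exponent $n/2-1$ is sharp, and (E) cannot be replaced in Theorem 1(b) by any subexponential decay rate. The borderline $q=n/2-1$ is not decided here.

### Remarks

1. **The theorem of [7] is a special case.** Take $h\ge0$ and $\phi_i(u)=(\mu_i+u)^+$ with $\mu_i>0$. Then $\Delta(x|\emptyset)=\mu_{i_x}$, $\Delta(x|\{y\})=h(x,y)$, and all higher differences vanish. Only rooted trees contribute to (2). All terms are nonnegative, so Theorem 1(a) and monotone convergence give $k_n=\sum_m c_{n,m}$. Summing over the lengths of unbranched chains produces the resolvents $\sum_r h^{*r}$ of [7].

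2. **The regrouping is necessary.** The proof identifies $c_{n,m}$ as the $m$th Taylor coefficient of $k_n$ under the scaling $\phi\mapsto a\phi$. Take $d=1$, $\phi(u)=(\mu+u)^+$ and $h=-\mu1_{(0,1]}$. This is a renewal process with dead time, and its scaled rate is $a\mu/(1+a\mu)$. So $c_{1,m}=\mu(-\mu)^{m-1}$, and the plain series diverges for $\mu\ge1$. Formula (3) holds for every $\mu$.

3. **The order $n!$ in (5) is optimal.** For a univariate linear process with $h\neq0$, $\|k_n\|_*$ is $\mu$ times the $n$th factorial moment of the cluster size. The generating function of that size has a finite radius of convergence.

4. **Normal approximation.** By (1) and (5), the $n$th cumulant of $N_T^i$ is at most $C^nn!\,T$ in modulus. If $\operatorname{Var}N_T^i\ge cT$, this is the Statulevičius condition with parameter of order $\sqrt T$. By [11, Ch. 2], the standardized count is then within $O(T^{-1/2})$ of the normal law in Kolmogorov distance.

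**Methods.** Formula (2) is a causal analogue of the Mayer expansion. The map $\sigma_L$ comes from Barvinok's interpolation method [1]. Lemma 2 adapts the weak Harris argument of Hairer, Mattingly and Scheutzow [4]. Section 5 is a Banach-algebra form of the Nagaev–Guivarc'h perturbation method. Section 6 uses Wu's resampling technique [13]; see Jirak [6] for related thresholds and cumulant estimates for Bernoulli shifts.

## 3. A Lyapunov function and a coupling

Assume (D) in Sections 3–5. All processes are built from one unit Poisson process on $\mathbb X\times\mathbb R_+$, as in [2]. The process with intensity $b\lambda$, where $b\in[0,1]$, accepts a point $(x,z)$ when $z\le b\lambda(x|N)$. By (D) it is dominated by a subcritical linear Hawkes process, so it does not explode. Constants below are uniform in $b$.

We use the exponential supermartingale inequality. If a point process $N$ has intensity $\lambda$, and $\beta\ge0$ is bounded and deterministic with bounded support, then
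$$\mathbb E\exp\Big(N(\beta)-\int(e^\beta-1)\lambda\Big)\le1. \tag{6}$$

Under (E), fix $\varepsilon>0$ as in (E), so small that $G=\int e^{\varepsilon t}g(t)\,dt$ has spectral radius less than $1$. Without (E), put $\varepsilon=0$.

Choose $u\in(0,\infty)^d$ and $\theta\in(0,1)$ with $\sum_iu_iG_{ij}<\theta u_j$ for all $j$. For example, take $u^{\mathsf T}=\mathbf 1^{\mathsf T}(I-G)^{-1}$. Scale $u$ so that $e^{\theta s}-1<s$ for $0<s\le2\max_ju_j$. Then choose $\eta\in(0,1)$ such that, for all $j$,
$$\sum_iu_iG_{ij}+\eta\le\theta u_j,\qquad e^{\theta u_j+\eta}-1\le u_j-\eta .$$

For $t_y\le0$ and $\omega\subset\mathbb X_{(-\infty,0]}$, define
$$v(y)=\eta e^{\varepsilon t_y}+\int_{t_x>0}u_{i_x}e^{\varepsilon t_x}g(x,y)\,dx,\qquad V(\omega)=\sum_{y\in\omega}v(y),\qquad W=e^V .$$
A *past* is such an $\omega$ with $V(\omega)<\infty$. Let $\tau_t$ shift time by $-t$. For some $K\ge1$ and all $t\ge0$,
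$$v(y)\le u_{i_y},\qquad v(\tau_ty)\le e^{-\varepsilon t}v(y),\qquad\int_{t_x>0}e^{\varepsilon t_x}\ell(x,y)\,dx\le Kv(y). \tag{7}$$

Run the process with intensity $b\lambda$ from the past $\omega$. Let $B_t$ be its set of points in $(0,t]$, and put
$$\omega_t=\tau_t(\omega\cup B_t),\qquad\Lambda_t=\int_{\mathbb X_{(0,t]}}\lambda(x|\omega\cup B_t)\,dx .$$
The process $(\omega_t)$ is Markov. Denote its semigroup by $P^b_t$.

**Lemma 1.** *For all $t\ge0$,*
$$\mathbb E\big[e^{\eta(|B_t|+\Lambda_t)}W(\omega_t)\big]\le e^{Ct}W(\omega). \tag{8}$$
*Under (E), also*
$$\mathbb E\,W(\omega_t)^2\le C\,W(\omega)^{2e^{-\varepsilon t}}. \tag{9}$$

*Proof.* For $\kappa\in\{0,\varepsilon\}$, put $\psi(x)=u_{i_x}e^{\kappa(t_x-t)}1_{0<t_x\le t}$. We have
$$v(\tau_ty)=\eta e^{\varepsilon(t_y-t)}+\int_{t_x>t}u_{i_x}e^{\varepsilon(t_x-t)}g(x,y)\,dx .$$
For either value of $\kappa$ it follows that
$$v(\tau_ty)+\int\psi(x)g(x,y)\,dx\le\begin{cases}e^{-\kappa t}v(y),&t_y\le0,\\ \theta\psi(y),&0<t_y\le t.\end{cases}$$
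Sum over $y\in\omega\cup B_t$ and use (D):
$$V(\omega_t)\le\mu\int\psi+e^{-\kappa t}V(\omega)+\sum_{y\in B_t}\theta\psi(y)-\int\psi\lambda .$$

For (8), take $\kappa=0$, add $\eta(|B_t|+\Lambda_t)$ to both sides, and apply (6) with $\beta=\theta\psi+\eta$ on $\mathbb X_{(0,t]}$. For (9), take $\kappa=\varepsilon$, so that $\int\psi\le\sum_iu_i/\varepsilon$. Double the inequality and apply (6) with $\beta=2\theta\psi$. ∎

**Lemma 2.** *Assume (E). Run two processes from pasts $\omega,\omega'$ with the same Poisson noise, and put $\delta_t=V(\omega_t\triangle\omega'_t)$. There is $\gamma\in(0,\varepsilon]$ such that*
$$\mathbb E\big[\min(1,\delta_t)\,(W(\omega_t)+W(\omega_t'))\big]\le Ce^{-\gamma t}(W(\omega)+W(\omega')).$$
*The probability that the processes disagree anywhere after time $t$ obeys the same bound.*

*Proof.* Until the first new disagreement, disagreements occur at rate at most $\sum_{y\in\omega\triangle\omega'}\ell(x,y)$. By (7), this rate has total integral at most $K\delta_0$. So with probability at least $e^{-K\delta_0}$ there is never a new disagreement. In that case $\delta_t\le e^{-\varepsilon t}\delta_0$.

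Put $\Theta_t=\min(1,4K\delta_t)$ and $\Sigma_t=W(\omega_t)^2+W(\omega'_t)^2$. Note that $\delta_0\le\Sigma_0$. By (9) and the previous paragraph, there are $C_1$ and $t_0$ such that for all $t\ge t_0$:

* $\mathbb E\Sigma_t\le\Sigma_0/4+C_1$.
* If $\Theta_0<1$, then $\mathbb E\Theta_t\le K\delta_0+4Ke^{-\varepsilon t}\delta_0\le\Theta_0/2$.
* If $\Sigma_0\le4C_1$, then $\mathbb E\Theta_t\le1-p$, where $p=\frac12e^{-4KC_1}$.

Let $\Phi_t=\sqrt{\Theta_t(1+\beta\Sigma_t)}$, with $\beta>0$. By Cauchy–Schwarz,
$$(\mathbb E\Phi_t)^2\le\mathbb E\Theta_t\,(1+\beta\Sigma_0/4+\beta C_1).$$
The right side is at most $\Phi_0^2$ times
$$\begin{cases}(1+\beta C_1)/2,&\Theta_0<1,\\(1-p)(1+\beta C_1),&\Theta_0=1,\ \Sigma_0\le4C_1,\\(1+2\beta C_1)/(1+4\beta C_1),&\Theta_0=1,\ \Sigma_0>4C_1.\end{cases}$$
For small $\beta$, all three factors are less than $1$. Iterating, and using (9) for $t<t_0$, gives
$$\mathbb E\Phi_t\le Ce^{-\gamma t}(W(\omega)+W(\omega')).$$
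The quantity in the lemma is at most $C\Phi_t$. The conditional probability of a disagreement after $t$ is at most $\min(1,K\delta_t)\le\Phi_t$. ∎

**Lemma 3.** *Under (BM), or under (D) and (E), there is a unique stationary law with finite mean rate. Moreover $k^M_n\to k_n$ in $L^1_{\rm loc}$.*

*Proof.* Every $N^M$ is contained in the stationary linear Hawkes process $\bar N$ with parameters $(\mu,g)$ built on the same noise. The local counts of $\bar N$ have all moments. We first show that $\mathbb P(N^M\ne N\text{ on }\mathbb X_I)\to0$ for bounded $I$.

Under (BM), existence on the given noise and uniqueness are proved in [2]. Let $e(t)\in\mathbb R^d$ be the mean density of $N\triangle N^0$. It is bounded and satisfies $e\le\ell*e$ for $t>0$. Hence $\limsup_{t\to\infty}e\le(\int\ell)\limsup_{t\to\infty}e$, which forces $e(t)\to0$. Shifting time by $M$ gives the claim.

Under (D) and (E), apply Lemma 2 at time $-M$, and use (9). For $M'\ge M\ge s$, the processes $N^M$ and $N^{M'}$ differ after time $-s$ with probability at most $Ce^{-\gamma(M-s)}$. By Borel–Cantelli, along integers $M$ they are eventually constant on each half-line $(-s,\infty)$. Call the limit $N$.

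The process $N$ is also the limit in probability along real $M$, so it is stationary. Since $\sum_{y\in\bar N}|h(x,y)|<\infty$ for almost every $x$, dominated convergence gives $\lambda(x|N^M)\to\lambda(x|N)$. So $N$ has the required intensity. Any stationary solution with finite mean rate has $V<\infty$ almost surely, so Lemma 2 couples it to $N^M$. This gives uniqueness.

In both cases, the $n$th factorial moment measures on $\mathbb X_I^n$ differ in total variation by at most
$$\mathbb E\big[\bar N(\mathbb X_I)^n;\ N^M\ne N\text{ on }\mathbb X_I\big]\to0 .$$
Finally, $k_n$ is a finite linear combination of tensor products of the $\rho_j$. ∎

## 4. Pedigrees are Taylor coefficients

**Lemma 4.** *Let $I$ be bounded. If $M<\infty$, each pedigree weight in (2) is absolutely integrable jointly in $S\in\mathbb X_I^n$ and $y$. Under (E) this also holds for $M=\infty$. Hence, under (E), $c^M_{n,m}\to c_{n,m}$ in $L^1_{\rm loc}$.*

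*Proof.* Fix the labelled graph and the time order of its $m$ vertices. There are finitely many choices. If $P_v\ne\emptyset$, let $e(v)$ be the earliest parent of $v$. Pairing the subsets of $P_v$ with and without $e(v)$ gives
$$|\Delta(v|P_v)|\le2^{|P_v|-1}\ell(v,e(v)).$$
Also $\Delta(v|\emptyset)\le\mu$. The edges $(v,e(v))$ form a forest.

If $M<\infty$, all vertices lie in a bounded set, because each $y_r$ is an ancestor of an element of $S$. Integrate the forest from its leaves to its roots.

Now let $M=\infty$, and let $D$ be the time diameter of the vertex set. The pedigree is connected, so the intervals $[t_{e(v)},t_v]$ cover its time span. Hence $D\le\sum_v(t_v-t_{e(v)})$, and the weight is at most
$$Ce^{-\varepsilon D}\prod_{v:P_v\ne\emptyset}e^{\varepsilon(t_v-t_{e(v)})}\ell(v,e(v)).$$
Since $t_{x_1}\in I$, we have $e^{-\varepsilon D}\le C_I\prod_{\text{roots }v}e^{-\varepsilon|t_v|/m}$. Again integrate from leaves to roots. The last claim follows by dominated convergence. ∎

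Write $\int\cdot\,dB=\sum_r\frac1{r!}\int\cdot\,dy_1\cdots dy_r$ for integration over finite sets $B$. It satisfies
$$\iint F(A,A')\,dA\,dA'=\int\sum_{A\subset B}F(A,B\setminus A)\,dB. \tag{10}$$

Let $\mathcal A$ be a separable commutative unital complex Banach algebra, with norm $|\cdot|$. Let $f:\mathbb X\to\mathcal A$ be a simple function and let $a\in\mathbb C$. For $B\subset\mathbb X_{(s,t]}$, put
$$p^{a,f}_{s,t}(B|\omega)=\prod_{x\in B}\big[a(1+f(x))\lambda(x|\omega\cup B)\big]\ \exp\Big(-a\int_{\mathbb X_{(s,t]}}\lambda(x|\omega\cup B)\,dx\Big).$$
For $a=b\in[0,1]$ and $f=0$, this is the probability density, with respect to $dB$, of the process with intensity $b\lambda$ [3, Ch. 7].

Put $r_0=\eta^2/8$. Suppose $a_0\in[0,1]$, $|a-a_0|\le r_0$ and $|f|\le r_0$. Take $b=\max(a_0,\eta/2)$. Then $|a|\,|1+f|\le be^{\eta/2}$ and $b-\operatorname{Re}a\le\eta$. Therefore
$$|p^{a,f}_{0,t}(B|\omega)|\le p^{b,0}_{0,t}(B|\omega)\,e^{\eta|B|/2+\eta\Lambda_t}. \tag{11}$$
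When $a_0=0$, this remains true with $e^{-a\Lambda_t}$ replaced by $e^{|a|\Lambda_t}$ on the left.

Let $U_r$ be the open $r$-neighbourhood of $[0,1]$ in $\mathbb C$. On a finite window $J=(-M,M']$, define
$$\rho_n^{M,a}(S)=\int p^{a,0}_{-M,M'}(S\cup A|\emptyset)\,dA .$$
By (8) and (11), this is a holomorphic map from $U_{r_0}$ to $L^1(\mathbb X_J^n)$. The spare factor $e^{\eta|B|/2}$ in (8) absorbs the at most $|B|^n$ ways of selecting $S$ from $B=S\cup A$.

For $a\in[0,1]$, $\rho_n^{M,a}$ is the factorial moment density for the intensity $a\lambda$. By the identity theorem, it does not depend on $M'$. Define $k_n^{M,a}$ from these functions by the moment–cumulant relation. It is holomorphic too, and $k_n^{M,1}=k_n^M$.

**Lemma 5.** *The Taylor series of $k_n^{M,a}$ at $a=0$ is $\sum_{m\ge n}a^mc^M_{n,m}$.*

*Proof.* Expand the exponential in $p^{a,0}_{-M,M'}(S\cup A|\emptyset)$ as
$$\int(-a)^{|A'|}\prod_{v\in A'}\lambda(v|S\cup A)\,dA'.$$
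For $|a|<r_0$, the remark after (11) justifies Fubini's theorem. By (10),
$$\rho_n^{M,a}(S)=\int a^{n+|B|}\sum_{A\subset B}(-1)^{|B\setminus A|}\prod_{v\in S\cup B}\lambda(v|S\cup A)\ dB .$$

Möbius inversion gives $\lambda(v|S\cup A)=\sum_P\Delta(v|P)$, summed over sets $P\subset S\cup A$ of events earlier than $v$. Insert this and fix the parent sets $(P_v)$. The remaining sum of $(-1)^{|B\setminus A|}$ runs over $B\cap\bigcup_vP_v\subset A\subset B$. It equals $1$ if every element of $B$ is a parent, and $0$ otherwise. So the Taylor coefficients of $\rho_n^{M,a}$ are given by (2) without the connectedness condition.

Each component of a pedigree meets $S$, because its latest event has no child. Split pedigrees into components, using (10) and Lemma 4. As formal power series,
$$\rho_n^{M,a}(S)=\sum_{\mathcal P}\prod_{A\in\mathcal P}\sum_ma^mc^M_{|A|,m}(A).$$
This relation determines the cumulants uniquely. ∎

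**Proof of Theorem 1(a).** For $|w|\le R_L$, the number $1-(1-e^{-L})w$ has positive real part and modulus in $[e^{-L-1},2]$. Hence
$$-\frac{\log2}L\le\operatorname{Re}\sigma_L(w)\le1+\frac1L,\qquad|\operatorname{Im}\sigma_L(w)|\le\frac\pi{2L}.$$
So $\sigma_L$ maps this disc into $U_{2/L}$. Also $\sigma_L(0)=0$ and $\sigma_L(1)=1$.

If $L>2/r_0$, the map $w\mapsto k_n^{M,\sigma_L(w)}$ is holomorphic near the closed disc. By Lemma 5, its $j$th Taylor coefficient is
$$b^M_{n,j}=\sum_{m=n}^js_L(j,m)\,c^M_{n,m}. \tag{12}$$
Set $w=1$. The statement about $M\to\infty$ is Lemma 3. ∎

## 5. A bound uniform in time

Assume (D) and (E). We prove the following estimate, from which Theorem 1(b) will follow.

**Proposition 6.** *There are $r\in(0,r_0)$ and $t_*,C>0$ with the following property. If $M$ and $T$ are positive integer multiples of $t_*$ and $a\in U_r$, then*
$$\|k_n^{M,a}\|_{L^1(\mathbb X^n_{(0,T]})}\le CT\,n!\,r^{-n}\qquad(n\ge1).$$

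For a measurable function $F$ from pasts to $\mathcal A$, define
$$|F|_W=\sup_\omega\frac{|F(\omega)|}{W(\omega)},\qquad[F]=\sup_{\omega\subsetneq\omega'}\frac{|F(\omega')-F(\omega)|}{V(\omega'\setminus\omega)\,W(\omega')},\qquad\|F\|=\max(|F|_W,[F]).$$
Define $\mathcal A$-linear operators by
$$Q^{a,f}_{s,t}F(\tau_s\omega)=\int p^{a,f}_{s,t}(B|\omega)\,F(\tau_t(\omega\cup B))\,dB .$$
They compose over adjacent time intervals, and $Q^{b,0}_{s,t}=P^b_{t-s}$ for $b\in[0,1]$. By the identity theorem,
$$Q^{a,0}_{s,t}1=1\qquad(a\in U_{r_0}). \tag{13}$$

**Lemma 7.** *With constants independent of $\mathcal A$:*

*(i) $\|Q^{a,f}_{0,t}F\|\le C_t\|F\|$ for $a\in U_{r_0}$ and $|f|\le r_0$.*

*(ii) $\|P^b_tF-P^b_tF(\emptyset)\|\le Ce^{-\gamma t}\|F\|$ for $b\in[0,1]$.*

*Proof.* We drop the superscripts. By (8) and (11), for $0\le s\le s'\le t$,
$$\int|p_{s,s'}(B|\omega)|\,W(\tau_{s'}(\omega\cup B))\,dB\le m_t\,W(\tau_s\omega), \tag{14}$$
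with $m_t=e^{Ct}$. In case (ii), (9) lets us take $m_t=C$. In particular $|Q_{s,t}F|_W\le m_t|F|_W$.

Let $\omega'=\omega\cup\zeta$ be a disjoint union, and put $H_s=Q_{s,t}F$. We claim that
$$\begin{aligned}Q_{0,t}F(\omega')-Q_{0,t}F(\omega)={}&\int p_{0,t}(B|\omega)\big[F(\tau_t(\omega'\cup B))-F(\tau_t(\omega\cup B))\big]dB\\&+\int_{\mathbb X_{(0,t]}}\int p_{0,s}(B|\omega)\,a\big[\lambda(x|\omega'\cup B)-\lambda(x|\omega\cup B)\big]\,\Xi(x,B)\,dB\,dx,\end{aligned} \tag{15}$$
where $s=t_x$ and
$$\Xi(x,B)=(1+f(x))\,H_s(\tau_s(\omega'\cup B\cup\{x\}))-H_s(\tau_s(\omega'\cup B)).$$

To prove this, fix $B\subset\mathbb X_{(0,t]}$ with distinct times, and consider
$$s\longmapsto p_{0,s}(B_{\le s}|\omega)\;p_{s,t}(B_{>s}|\omega'\cup B_{\le s}).$$
This function goes from $p_{0,t}(B|\omega')$ at $s=0$ to $p_{0,t}(B|\omega)$ at $s=t$. Write $\lambda$ and $\lambda'$ for the intensities with the two pasts. Between points of $B$, the function is absolutely continuous, and its derivative is its value times $a\sum_i(\lambda'-\lambda)(s,i)$. At $x\in B$, its factor $\lambda'(x)$ changes to $\lambda(x)$.

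Add up these changes, multiply by $F(\tau_t(\omega'\cup B))$, and integrate over $B$. The jumps give the first term of $\Xi$, and the continuous part gives the second. This proves (15). The estimates below also establish absolute convergence.

By (7) and (14), the first term of (15) is at most
$$m_te^{-\varepsilon t}[F]\,V(\zeta)W(\omega').$$
In the second term, $|\lambda'-\lambda|\le\sum_{y\in\zeta}\ell(x,y)$ and
$$|\Xi(x,B)|\le C\,|H_s|_W\,W(\zeta)\,W(\tau_s(\omega\cup B)).$$
Using (14) and then (7), we obtain
$$[Q_{0,t}F]\le Cm_t\Big(e^{-\varepsilon t}[F]+\sup_{0\le s\le t}e^{-\varepsilon s}|H_s|_W\Big). \tag{16}$$
This proves (i).

For (ii), compare two arbitrary pasts through their intersection:
$$|F(\omega)-F(\omega')|\le\|F\|\,\min\big(1,V(\omega\triangle\omega')\big)\,(W(\omega)+W(\omega')).$$
Lemma 2 now gives $|P_tF-P_tF(\emptyset)|_W\le Ce^{-\gamma t}\|F\|$. When $f=0$, subtracting a constant from $H_s$ leaves $\Xi$ unchanged. So (16) holds with $m_t=C$ and with $|H_s|_W$ replaced by
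$$|H_s-H_s(\emptyset)|_W\le Ce^{-\gamma(t-s)}\|F\|.$$
Since $\gamma\le\varepsilon$, (ii) follows. ∎

**Proof of Proposition 6.**

*Step 1: a small perturbation on each block.* By Lemma 7, we can fix $t_*$ and $C_2\ge1$ such that $P=P^b_{t_*}$ satisfies, for all $b\in[0,1]$,
$$\|PF-PF(\emptyset)\|\le\tfrac14\|F\|,\qquad|PF(\emptyset)|\le C_2\|F\|.$$
Put $\delta=1/(4C_2)$ and $\kappa=\delta/16$.

Suppose $|a-b|\le r$ and $|f|\le r$, and let $Q_j=Q^{a,f}_{(j-1)t_*,\,jt_*}$. Replace $(a,f)$ by $(b+z(a-b),zf)$. Then $Q_jF(\omega)$ is holomorphic in $|z|<r_0/r$, and obeys Lemma 7(i). Apply the Schwarz lemma to each of the quotients defining the norm. For $r$ small enough, independently of $b$ and $\mathcal A$,
$$\|(Q_j-P)F\|\le2C_{t_*}\frac r{r_0}\|F\|\le\kappa\|F\| .$$

*Step 2: a logarithm of size $O(T)$.* Let $f$ be supported in $\mathbb X_{(0,T]}$. Write $T=kt_*$ and $M=lt_*$, and put
$$Z=Q_{-l+1}\cdots Q_k1\,(\emptyset).$$
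Starting from $G_k=0$, define $Z_j\in\mathcal A$ and functions $G_{j-1}$ by backward induction:
$$Q_j(1+G_j)=Z_j\,(1+G_{j-1}),\qquad G_{j-1}(\emptyset)=0 .$$

We check that this is well defined and that $\|G_j\|\le\delta$ throughout. Suppose $\|G_j\|\le\delta$. Then $Q_j(1+G_j)=1+PG_j+E_j$, with $\|E_j\|\le2\kappa$. Evaluating at $\emptyset$ gives
$$|Z_j-1|\le C_2\delta+2\kappa\le\tfrac12 .$$
So $Z_j$ is invertible, with $|Z_j^{-1}|\le2$, and
$$\|G_{j-1}\|\le2\big(\tfrac14\|G_j\|+2\|E_j\|\big)\le\delta .$$

For $j\le0$, $f$ vanishes on the block. By (13), $\|E_j\|\le\kappa\|G_j\|$. Therefore
$$\|G_{j-1}\|\le\tfrac34\|G_j\|,\qquad|Z_j-1|\le(C_2+\kappa)\|G_j\|\qquad(j\le0).$$

Now $Z=\prod_jZ_j$. Define $\log Z_j$ by the power series about $1$. Then $Z=e^Y$, where
$$Y=\sum_j\log Z_j,\qquad|Y|\le2\sum_j|Z_j-1|\le CT. \tag{17}$$
The constant does not depend on $M$ or on $\mathcal A$.

*Step 3: total variation.* Partition $\mathbb X_{(0,T]}$ into measurable sets $J_1,\dots,J_p$. Let $\mathcal A$ be the algebra of power series in $z_1,\dots,z_p$ with the $\ell^1$ norm on coefficients. Put $f=rz_i$ on $J_i$. Expanding $\prod_{x\in B}(1+f(x))$ gives
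$$Z=1+\sum_{n\ge1}\frac1{n!}\int\rho_n^{M,a}\,f^{\otimes n}.$$

Taking constant terms amounts to setting $f=0$. So by (13), $Y$ has constant term zero, and is the formal logarithm of $Z$. The moment–cumulant relation gives
$$Y=\sum_{n\ge1}\frac1{n!}\int k_n^{M,a}f^{\otimes n}.$$
Since $k_n^{M,a}$ is symmetric, (17) reads
$$\sum_{n\ge1}\frac{r^n}{n!}\sum_{i_1,\dots,i_n}\Big|\int_{J_{i_1}\times\dots\times J_{i_n}}k_n^{M,a}\Big|\le CT .$$
Along refining dyadic partitions, the inner sum tends to the $L^1$ norm of $k_n^{M,a}$. ∎

**Proof of Theorem 1(b).** Let $L>2/r$. Cauchy's estimate on $|w|=R_L$ and Proposition 6 bound the coefficients (12):
$$\|b^M_{n,j}\|_{L^1(\mathbb X^n_{(0,T]})}\le CT\,n!\,r^{-n}R_L^{-j}.$$

Let $M\to\infty$ through multiples of $t_*$. By Lemma 4, $b^M_{n,j}$ tends to $\sum_ms_L(j,m)c_{n,m}$, which obeys the same bound. By Lemma 3, $k^M_n\to k_n$. Dominated convergence in $j$ gives (3) on $\mathbb X^n_{(0,T]}$ for arbitrarily large $T$. By translation invariance, (3) holds on $\mathbb X^n$.

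For a translation-invariant $k$, with $D$ the time diameter of $\{x_1,\dots,x_n\}$,
$$T^{-1}\|k\|_{L^1(\mathbb X^n_{(0,T]})}=\int_{0<t_{x_1}\le1}(1-D/T)^+\,|k|\ \uparrow\ \|k\|_* .$$
This gives (4). Summing over $j$, with $L$ fixed, gives (5). ∎

## 6. Proof of Theorem 2(a)

For $j\in\mathbb Z$, let $\xi_j$ be the Poisson noise in the time interval $(j,j+1]$. The stationary process is a causal, shift-equivariant function of this noise. A superscript $(j)$ means that $\xi_j$ is replaced by an independent copy $\xi'_j$. Put $D_j=N\triangle N^{(j)}$.

*Step 1: the influence of one block.* We claim that, for $p<\infty$ and $m\ge1$,
$$\mathbb E|D_0|^p<\infty,\qquad\mathbb E\,|D_0\cap\mathbb X_{(m,\infty)}|\le Cm^{-q}. \tag{18}$$

The set $D_0$ has no points before time $0$. Its number $Z$ of points in $(0,1]$ has all moments. After time $1$, its intensity is at most $\sum_{y\in D_0}\ell(x,y)$.

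Choose $\theta<\theta'<1$ and a small positive vector $u$ with $\sum_iu_i\int\ell_{ij}\le\theta u_j$ and $e^{\theta'u_j}-1\le u_j$. Apply (6) to $D_0$ on $(1,t]$ with $\beta=\theta'u$, and let $t\to\infty$. For some $c>0$,
$$\mathbb E\exp\big(c\,|D_0\cap\mathbb X_{(1,\infty)}|-CZ\big)\le1 .$$
This proves the first claim.

The mean measure $\nu$ of $D_0$ is therefore finite. It satisfies $\nu\le\nu_0+\ell*\nu$, where $\nu_0$ is its restriction to $(0,1]$. Iterating gives $\nu\le\sum_{k\ge0}\ell^{*k}*\nu_0$. Since $(t_1+\dots+t_k)^q\le k^q\sum_it_i^q$, the $q$th moment of $\ell^{*k}$ is $O(k^{q+1}\theta^k)$. So $\nu$ has a finite $q$th moment, which proves the second claim.

*Step 2: finite-range approximation.* Let $T\ge1$, and let $S$ be one of the counts $N_T^i$. Write $S=\sum_{t\in\mathbb Z}X_t$, where $X_t$ is the contribution of $(t,t+1]$. Put
$$\mathcal G_j=\sigma(\xi_i:i\ge j),\qquad\Pi_j=\mathbb E[\,\cdot\,|\mathcal G_j]-\mathbb E[\,\cdot\,|\mathcal G_{j+1}],$$
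$$X_t^m=\mathbb E[X_t|\mathcal G_{t-m+1}],\qquad S^m=\sum_tX_t^m .$$
Then $X^m_t$ depends only on $\xi_{t-m+1},\dots,\xi_t$. For fixed $T$, $S^m\to S$ in every $L^p$ with $p<\infty$. Moreover
$$S^{2m}-S^m=\sum_jU_j,\qquad U_j=\Pi_j\sum_{t=j+m}^{j+2m-1}X_t .$$

We have $\Pi_jY=\mathbb E[Y-Y^{(j)}|\mathcal G_j]$. So (18) gives
$$\|U_j\|_2\le C,\qquad\sum_j\|U_j\|_1\le CTm^{-q}.$$
At most $3Tm$ of the $U_j$ are nonzero. Fix a small $\beta>0$ and define $p_0>1$ by $1/p_0=1-\beta/2$. Interpolation gives $\|U_j\|_{p_0}\le C\|U_j\|_1^{1-\beta}$. By Hölder's inequality,
$$\sum_j\|U_j\|_{p_0}\le CT\,m^{\beta-q(1-\beta)}. \tag{19}$$

Next let $Y=\sum_{t\in I}(X^m_t-\mathbb EX_t)$, where $I$ is an interval of at most $Cm$ integers. Then
$$|Y-Y^{(j)}|\le\sum_{t\in I}\mathbb E\big[\,|D_j\cap\mathbb X_{(t,t+1]}|\ \big|\ \mathcal G_{t-m+1}\vee\sigma(\xi'_j)\big].$$
The dual form of Doob's inequality says that $\|\sum_t\mathbb E[Z_t|\mathcal H_t]\|_p\le p\|\sum_tZ_t\|_p$ for $Z_t\ge0$ and a monotone family $(\mathcal H_t)$. With (18), it gives the first bound below. The second follows from the first by Burkholder's inequality for $Y=\sum_j\Pi_jY$, which has $O(m)$ terms. For $2\le p<\infty$,
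$$\|Y-Y^{(j)}\|_p\le C_p,\qquad\|Y\|_p\le C_p\sqrt m. \tag{20}$$

*Step 3: doubling the range.* Put $S_r=N_T^{i_r}$ and $K_m(T)=\operatorname{cum}(S_1^m,\dots,S_n^m)$. By multilinearity, $K_{2m}-K_m$ is a sum of $n$ expressions. Up to relabelling, each has the form
$$\sum_j\operatorname{cum}(U_j,S_2^{m_2},\dots,S_n^{m_n}),\qquad m_r\in\{m,2m\}.$$

A cumulant vanishes if its arguments split into two independent groups. The variable $U_j$ depends only on $\xi_j,\dots,\xi_{j+2m-1}$. So we may replace each $S_r^{m_r}$ by the centred sum $Y_r$ of its terms with $|t-j|\le2nm$.

The variable $U_j$ has mean zero given $\xi'_j$ and all $\xi_i$ with $i\ne j$. Hence
$$\operatorname{cum}(U_j,Y_2^{(j)},\dots,Y_n^{(j)})=0 .$$
Subtract this from $\operatorname{cum}(U_j,Y_2,\dots,Y_n)$ and telescope. Each resulting cumulant has one argument $Y_r-Y_r^{(j)}$, and $n-2$ arguments of size $\sqrt m$. By Hölder's inequality and (20),
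$$|\operatorname{cum}(U_j,Y_2,\dots,Y_n)|\le C\,\|U_j\|_{p_0}\,m^{(n-2)/2}.$$
With (19), this gives
$$T^{-1}|K_{2m}(T)-K_m(T)|\le C\,m^{n/2-1+\beta-q(1-\beta)} .$$

For small $\beta$ the exponent is negative. So along $m=2^k$, $K_m(T)/T$ converges to $\operatorname{cum}(S_1,\dots,S_n)/T$ uniformly in $T\ge1$. For fixed $m$, stationarity and finite range give $K_m(T)=\text{const}\cdot T+O_m(1)$. Therefore the limit as $T\to\infty$ exists and is finite. ∎

## 7. Proof of Theorem 2(b) and (c)

Take $d=2$ and $\phi_1\equiv1$, so that type 1 is a unit Poisson process. Let the only nonzero kernel entry be $h_{21}=h$. Type 2 then has intensity $\phi(H_t)$, where $H_t=\sum_sh(t-s)$ is summed over the times of type 1 events. The matrix $\int\ell$ is nilpotent, so (BM) holds.

For $n\ge2$, conditioning on the type 1 events gives
$$T^{-1}\operatorname{cum}(N_T^2,N_T^1,\dots,N_T^1)=A_{T,n}(\phi):=\frac1T\int_0^T\operatorname{cum}(\phi(H_t),N^1_T,\dots,N^1_T)\,dt,$$
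with $n-1$ copies of $N_T^1$. Each $A_{T,n}$ is a continuous linear functional on the Banach space BL of bounded Lipschitz functions on $\mathbb R$. It vanishes on constants, so any real $\phi\in\mathrm{BL}$ can be shifted to a positive rate function. We extend $A_{T,n}$ linearly to complex $\phi$.

Put $\Psi_t(u)=\int_0^t(e^{iuh(s)}-1)\,ds$ and $\Psi=\Psi_\infty$. For $t\le T$, the Poisson exponential formula gives
$$\frac{\mathbb E[e^{iuH_t}e^{zN_T^1}]}{\mathbb E\,e^{zN_T^1}}=\exp\big(\Psi(u)+(e^z-1)\Psi_t(u)\big).$$
The $(n-1)$th derivative at $z=0$ is the cumulant in the definition of $A_{T,n}(e^{iu\cdot})$. Therefore
$$\lim_{T\to\infty}A_{T,n}(e^{iu\cdot})=\partial_z^{n-1}\exp(e^z\Psi(u))\big|_{z=0}=e^{\Psi(u)}\,\mathsf B_{n-1}(\Psi(u)), \tag{21}$$
where $\mathsf B_{n-1}$ is a monic polynomial of degree $n-1$.

Let $\chi$ be positive and nonincreasing, with $t\chi(t)\to0$. Choose $0=m_0<m_1<\cdots$ growing so fast that
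$$m_{k-1}=o(\log\log m_k),\qquad\sum_{l>k}m_l\,\chi(m_l)\le\chi(m_k).$$
Set $h=\chi(m_k)$ on $(m_{k-1},m_k]$. Then $h$ is integrable and $0\le h\le\chi$. For $0<s\le1$, split the integral defining $\Psi$ at $m_{k-1}$ and $m_k$. This gives
$$\big|\Psi\big(s/\chi(m_k)\big)-m_k(e^{is}-1)\big|\le4m_{k-1}+1. \tag{22}$$

**Proof of (b).** Take $\chi(t)=(t+e)^{-n/2}\log(t+e)$. Then $h$ has all moments of order less than $n/2-1$.

Suppose that $\sup_{T\in\mathbb N}|A_{T,n}(\phi)|<\infty$ for every $\phi\in\mathrm{BL}$. The uniform boundedness principle and (21) give
$$|e^{\Psi(u)}\mathsf B_{n-1}(\Psi(u))|\le C(1+|u|).$$
In (22), take $s=m_k^{-1/2}$ and $u=s/\chi(m_k)$. Then
$$u\sim\frac{m_k^{(n-1)/2}}{\log m_k},\qquad|\Psi(u)|\sim m_k^{1/2},\qquad\operatorname{Re}\Psi(u)\ge-4m_{k-1}-2 .$$
It follows that $e^{-4m_{k-1}}\log m_k$ is bounded. This contradicts the choice of $(m_k)$. ∎

**Proof of (c).** Replace $\chi$ by $\min(\chi,(1+t)^{-2})$, and build $h$ as above. Suppose (5) holds for every positive $\phi\in\mathrm{BL}$.

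An $n$-element set has at most $2^nn!$ ordered partitions. So by (1), BL is the union over $C\in\mathbb N$ of the closed, convex, symmetric sets
$$\{\phi:\ |A_{T,n}(\phi)|\le C^nn!\ \text{ for all }n\ge2,\ T\ge1\}.$$
By Baire's theorem, one of them contains a ball about $0$. Hence $|A_{T,n}(\phi)|\le C'C^nn!\,\|\phi\|_{\rm BL}$ for all $\phi$, $n$ and $T$.

Sum the Taylor series whose coefficients appear in (21). For some $s\in(0,1)$,
$$|\exp(e^z\Psi(u))|\le C''(1+|u|)\qquad(|z|\le s,\ u\in\mathbb R).$$
Take $z=-is$ and $u=s/\chi(m_k)$. By (22), the logarithm of the left side is at least $(1-\cos s)m_k-4m_{k-1}-1$. The logarithm of the right side is $o(m_k)$. This is a contradiction. ∎

## References

1. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016, §2.2.
2. P. Brémaud and L. Massoulié, Stability of nonlinear Hawkes processes, *Ann. Probab.* 24 (1996), 1563–1588.
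3. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. I, 2nd ed., Springer, 2003.
4. M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011), 223–259.
5. C. Hillairet and A. Réveillac, On the chaotic expansion for counting processes, arXiv:2209.01972; Explicit correlations for the Hawkes processes, arXiv:2304.02376.
6. M. Jirak, A Berry–Esseen bound with (almost) sharp dependence conditions, arXiv:2008.07332; Optimal Cramér-type moderate deviation principles, optimal transport and weak dependence, arXiv:2612.02925.
7. S. Jovanović, J. Hertz and S. Rotter, Cumulants of Hawkes point processes, *Phys. Rev. E* 91 (2015), 042802; arXiv:1409.5353.
8. G. K. Ocker, K. Josić, E. Shea-Brown and M. A. Buice, Linking structure and activity in nonlinear spiking networks, *PLoS Comput. Biol.* 13 (2017); arXiv:1610.03828.
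9. N. Privault, Recursive computation of the Hawkes cumulants, arXiv:2012.07256.
10. N. Privault and M. Thieullen, Closed-form modeling of neuronal spike train statistics using multivariate Hawkes cumulants, arXiv:2210.15549.
11. L. Saulis and V. A. Statulevičius, *Limit Theorems for Large Deviations*, Kluwer, 1991.
12. Y. Wang and L. Zhu, Moderate deviations for nonlinear Hawkes processes, arXiv:2609.10203.
13. W. B. Wu, Nonlinear system theory: another look at dependence, *Proc. Natl. Acad. Sci. USA* 102 (2005), 14150–14154.
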